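# Exact Reconstruction of Sparse Signals from the Phases of Fourier and Other Structured Measurements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Phase-only compressive sensing (PO-CS) seeks the direction of a sparse signal from the phases of its linear measurements. Exact recovery is known for matrices with i.i.d. complex Gaussian entries. Jacques and Feuillen posed the Fourier case, which motivated the subject, as an open problem. We prove that basis pursuit exactly recovers a generic $s$-sparse signal in $\mathbb C^n$ from the phases of $O(s\log n)$ random Fourier coefficients. This is the order that Candès, Romberg and Tao obtained with magnitudes included. Generic means a random support and independent complex Gaussian coefficients, whose variances may differ subject to a spreading condition. For equal variances the result covers $\log^C n\le s\le n/\log^C n$. It follows from a theorem on deterministic matrices with unimodular entries: up to logarithmic factors and a non-degeneracy condition, the restricted isometry property alone guarantees exact and stable recovery of generic signals from phases. We also show that no uniform guarantee exists for Fourier phases, and that the linearized Fourier matrix never has the restricted isometry property used in earlier proofs.

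## I. Introduction

Two classical results say that much of a Fourier transform is redundant. Hayes, Lim and Oppenheim [1], [2] showed that the magnitudes can be discarded, since the Fourier phase determines almost every finitely supported signal up to scale. Candès, Romberg and Tao [3] showed that most frequencies can be discarded, since $\ell_1$ minimization recovers an $s$-sparse signal of length $n$ from $O(s\log n)$ random Fourier coefficients. This paper shows that both reductions can be made at once.

Sparse recovery from $z=\operatorname{sign}(\Phi x)$ was introduced by Boufounos [4], who turned the phases into linear constraints and observed exact recovery numerically. Approximate guarantees appear in [4], [5]. Jacques and Feuillen [6] proved exact recovery of a fixed real signal, and Chen and Ng [7] proved it uniformly over complex sparse signals. Later work established uniform instance optimality and robustness [8] and located the phase transition [9].

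The exact guarantees in [6]–[9] all assume i.i.d. complex Gaussian entries and use rotational invariance. The extension to partial Fourier and other structured matrices is called a critical open question in [6, Sec. VII], and it is raised again in the conclusion of [7].

The Fourier case has an obstruction that goes back to [1]. Convolution with a filter of positive frequency response changes no phase, and a three-tap filter at most triples the sparsity. Uniform recovery is therefore impossible. For the same reason, the linearized matrix fails the restricted isometry property (RIP) for every sparse signal (Section VI). We accordingly study generic signals, with random support and random coefficients, in the spirit of [10], [11]. Our main results are as follows.

- **Structured matrices (Theorems 1 and 3).** Let $\Phi$ be any fixed matrix with unimodular entries that has the RIP and satisfies a condition excluding essentially real matrices. Basis pursuit recovers generic sparse signals from $\operatorname{sign}(\Phi x)$, exactly and stably. For equal variances, only logarithmic factors are lost relative to linear measurements.
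- **Fourier phases (Theorem 2).** For random frequencies, $O(s\log n)$ phases suffice.

To our knowledge, these are the first guarantees of exact, tractable recovery from a near-linear number of Fourier phases. They also solve blind calibration with arbitrary unknown positive gains from a single snapshot, and blind deconvolution with an arbitrary filter of positive frequency response. By comparison, the convex method of [12] uses several training signals, and that of [13] starts from an approximation of the filter.

The proof has three main ingredients.

- **The orthogonal part.** Put $f=\Phi x$ and $y=\Phi h$. The phase constraints on $h$ are equivalent to the polynomial equation $|f|^2y=f^2\bar y$. Although this equation has sparse solutions, we show that each solution agrees on the support of $x$ with a multiple of $x$, up to a small fraction of $\|h\|_1$. We use the chaos bound of Krahmer, Mendelson and Rauhut [14] and decoupling by random subsets [15].
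- **The parallel part.** The normalization must remove this multiple of $x$. Earlier proofs use the sign-product embedding, whose error is too large when the coefficients have different scales. We construct another test vector in the row space, whose unwanted terms cancel by Gaussian integration by parts, as in a Wick product. We bound it by the Maurey–Pisier rotation argument [16] and a martingale that reveals the signal one entry at a time.
- **Sampling.** We apply Theorem 1 to the full Fourier matrix and subsample the resulting dual certificates by the golfing scheme of Gross [17]; see also [18].

Section II collects notation and tools. Section III treats deterministic matrices, and Section IV treats random Fourier phases. Section V proves stability. Section VI discusses the assumptions and limitations, and Section VII concludes.

## II. Notations and Preliminaries

### A. Notations

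The columns of $\Phi\in\mathbb C^{m\times n}$ are $\phi_t$, $t\in[n]$. Products and functions of vectors in $\mathbb C^m$ are taken entrywise. On $\mathbb C^m$ we use the *normalized* inner product $\langle y,y'\rangle=m^{-1}y^*y'$ and its norm $\|y\|$, and we put $\Phi^\dagger=m^{-1}\Phi^*$.

On $\mathbb C^n$ we use the usual norms $\|\cdot\|_p$ and the standard basis $\mathbf 1_t$. The restriction of $h$ to $S$ is $h_S$. The set of $r$-sparse vectors in the Euclidean unit ball is $\Sigma_r$. For a matrix $N$, $\|N\|_{(r)}$ is the largest operator norm of an $r\times r$ submatrix.

We write $\mathrm i=\sqrt{-1}$ and $\operatorname{sign}(u)=u/|u|$, with $\operatorname{sign}(0)=0$. The Wirtinger derivatives are $\partial,\bar\partial$. A standard complex Gaussian $\gamma$ has $\mathbb E|\gamma|^2=1$ and $\mathbb E|\gamma|=\kappa:=\sqrt\pi/2$.

The letter $C$ and the symbols $\lesssim$, $O(\cdot)$ refer to absolute constants. Put $L=\log(8mn)$. For a random variable $X$ and a number $A$, write
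$$X\preceq A\quad\text{if}\quad \|X\|_{L^p}\le (pL)^C A\ \text{ for all }p\ge2 .$$
This relation implies $\mathbb E|X|\le L^CA$ and is preserved by sums and products. It is also preserved by maxima of $(mn)^{O(1)}$ variables, as one sees by using the moment of order $p+L$.

### B. Preliminaries

We use the following standard results, with $p\ge2$.

**(T1)** [16]. A locally Lipschitz function $H$ of a standard Gaussian vector satisfies $\|H-\mathbb EH\|_{L^p}\lesssim\sqrt p\,\big\|\|\nabla H\|_2\big\|_{L^p}$.

**(T2)** (Burkholder and Burkholder–Rosenthal inequalities [19], [20].) For martingale differences $d_j$ and nonnegative adapted variables $X_j$,
$$\Big\|\sum d_j\Big\|_{L^p}\lesssim p\Big\|\Big(\sum|d_j|^2\Big)^{1/2}\Big\|_{L^p},\qquad 
\Big\|\sum X_j\Big\|_{L^p}\lesssim p^2\Big\|\sum\mathbb E[X_j|\mathscr F_{j-1}]+\max_j X_j\Big\|_{L^p}.$$

**(T3)** ([14, Thm. 3.1] with Dudley's bound.) Let $\mathcal V$ be a set of matrices of Frobenius norm at most $d_F$. Let $\mathcal D$ be the sum of its radius and its entropy integral $\int_0^\infty\sqrt{\log\mathcal N(\mathcal V,u)}\,du$, both in operator norm. For a standard Gaussian vector $G$,
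$$\Big\|\sup_{V\in\mathcal V}\big|\|VG\|_2^2-\mathbb E\|VG\|_2^2\big|\Big\|_{L^p}\lesssim p\,\mathcal D(\mathcal D+d_F).$$

**(T4)** (Bernstein's inequality [21].) Let $X_1,\dots,X_M$ be i.i.d. vectors in a Hilbert space, with norm at most $K$ and mean squared norm at most $\sigma^2$. With probability at least $1-2e^{-u}$, their average lies within $C(\sigma\sqrt{u/M}+Ku/M)$ of its mean.

**(T5)** (Hoeffding's comparison [22, Thm. 4], whose proof applies to vectors.) The expectation of a convex function of a sum sampled without replacement is at most its expectation under sampling with replacement.

We also use symmetrization and the contraction principle [23].

## III. PO-CS with Structured Matrices

In this section $\Phi$ is deterministic. For some $k\le n$ and $\delta\ge0$ we assume:

- **(A1)** All entries of $\Phi$ have modulus one.
- **(A2)** $\big|\|\Phi u\|^2-\|u\|_2^2\big|\le\delta\|u\|_2^2$ for all $2k$-sparse $u$.
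- **(A3)** $\big\|\sum_tu_t\phi_t^2\big\|\le L\|u\|_2$ for all $s$-sparse $u$.

Condition (A3) is a weak upper RIP for the entrywise square of $\Phi$. It expresses that $\Phi$ is far from real.

Fix a *profile* $0<a_1\le\dots\le a_s$ with $\sum_j a_j^2=1$, and let $\mu=a_s$. A *generic signal* with this profile is
$$x=\sum_{j=1}^s\xi_j\mathbf 1_{t_j},\qquad \xi_j=a_j\gamma_j. \tag{1}$$
Here $(t_1,\dots,t_s)$ is a uniformly random tuple of distinct positions, and the $\gamma_j$ are i.i.d. standard complex Gaussians independent of the positions. We write
$$S=\{t_1,\dots,t_s\},\qquad\chi_j=\phi_{t_j},\qquad f=\Phi x=\sum_j\xi_j\chi_j,\qquad z=\operatorname{sign}(f).$$
The decoder knows only $\Phi$ and $z$.

### A. Reformulation

Following [4], [6], [7], define the real-linear maps
$$P(u)=\Re\langle z,\Phi u\rangle,\qquad Q(u)=\Im(\bar z\,\Phi u),\qquad A_zu=(P(u),Q(u)).$$
We measure a pair $(\lambda,q)$ by $\|(\lambda,q)\|=|\lambda|+\|q\|$. Since $Q(x)=0$ and $P(x)>0$, the vector $x^\star=x/P(x)$ is feasible for basis pursuit:
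$$\min_{u\in\mathbb C^n}\|u\|_1\quad\text{subject to}\quad A_zu=(1,0). \tag{2}$$

**Theorem 1** (Exact recovery with structured matrices). *Assume (A1)–(A3), let $x$ follow (1), and put*
$$\rho=\mu+\frac{\mu s}{\sqrt k}+\delta .$$
*With probability at least $1-L^C\rho^{1/4}$, every $h\in\mathbb C^n$ and every $e$ supported in $S$ satisfy*
$$|e^*h|\le C\|e\|_2\|A_zh\|+L^{-3}\|e\|_\infty\big(\|h\|_1+\sqrt s\,\|A_zh\|\big). \tag{3}$$
*On this event $x^\star$ is the unique solution of (2).*

**Remark 1** (Examples). For equal variances, $\rho=s^{-1/2}+\sqrt{s/k}+\delta$. It then suffices that $s\ge L^{C'}$, $k\ge sL^{C'}$ and $\delta\le L^{-C'}$. With $m\ge s\log^{C''}n$, the assumptions on $\Phi$ hold with high probability for:

- random partial Fourier matrices [24], where $\phi_t^2=\phi_{2t}$, so that (A2) implies (A3);
- partial circulant matrices with any fixed set of rows, and Gabor matrices, generated by independent uniform phases [14];
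- matrices of i.i.d. uniform phases.

In the last two items the entrywise square has the same form as the matrix itself, which gives (A3).

In the proof we may assume $\rho\le L^{-C_*}$ for a large constant $C_*$, since otherwise the claim is empty. As $\mu\ge s^{-1/2}$, we have $\rho\ge\max\{s^{-1/2},\sqrt{s/k}\}$. Hence $s\le k/2$ and $\delta\le1$, and both $s$ and $L$ exceed any prescribed constant.

Set $r=\lceil(1+s/\sqrt k)/\mu\rceil$ and $\|h\|_*=\sqrt r\|h\|_2+\|h\|_1$. Then
$$\mu^2r\le2\rho,\qquad r\le s,\qquad \frac{1+s/\sqrt k}{\sqrt r}\le\sqrt\rho. \tag{4}$$
Sorting the entries of $h$ into blocks of size $r$ gives
$$h=\sum_i h^{(i)},\qquad h^{(i)}\text{ is $r$-sparse},\qquad\sum_i\|h^{(i)}\|_2\le\|h\|_*/\sqrt r. \tag{5}$$

### B. Auxiliary Estimates

We start with three observations.

First, by (A1), for each row $\ell$ the variables $\gamma_j\chi_j(\ell)$ are i.i.d. standard complex Gaussians, whatever the positions are. Thus $\|\sum_j\beta_j\gamma_j\chi_j\|_\infty\preceq1$ for deterministic $\beta$ with $\|\beta\|_2\le1$.

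Second, by (A2), any $k$ entries of $\Phi^\dagger y$ have Euclidean norm at most $\sqrt2\|y\|$.

Third, suppose that any $k$ entries of $u\in\mathbb C^n$ have Euclidean norm at most $K$. The mean square of all entries is at most that of the largest $k$. Therefore
$$\mathbb E|u_t|^2\le 2K^2/k\quad\text{if $t$ is uniform on at least $n/2$ positions.} \tag{6}$$
This applies to each $t_j$ conditionally on any of the other positions.

**Lemma 1** (Averaging over rows). *Let $u=\sum\beta_j\gamma_j\chi_j$ and $u'=\sum\beta_j'\gamma_j\chi_j$, where $\beta,\beta'$ are deterministic and have Euclidean norm at most one. Let $H:\mathbb C^2\to\mathbb C$ be locally Lipschitz with $|\nabla H(v,v')|\le K(1+|v|+|v'|)^5$. Then, for fixed $\omega$ with $\|\omega\|_\infty\le1$,*
$$\langle\omega,H(u,u')-\mathbb EH(u,u')\rangle\preceq K(\|\beta\|_\infty+\|\beta'\|_\infty).$$

*Proof.* Condition on the positions, which does not change $\mathbb EH(u,u')$. By (A2), the map $\gamma\mapsto u$ has norm at most $\sqrt2\|\beta\|_\infty$, and similarly for $u'$. The gradient in $\gamma$ of the left side therefore has norm at most $C(\|\beta\|_\infty+\|\beta'\|_\infty)\|\nabla H(u,u')\|$. Apply (T1). ∎

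**Lemma 2** (Restriction to random positions). *Let $J\subset[s]$, and let $N\in\mathbb C^{n\times n}$ depend only on $(\gamma_j,t_j)_{j\notin J}$. Conditionally on these variables,*
$$\mathbb E\sup_{h\ne0}\frac{\sum_{j\in J}|(Nh)_{t_j}|}{\|h\|_*}\lesssim\sqrt\rho\,\|N\|_{(k)}+L\|N\|_{(r)} .$$

*Proof.* Assume $N\neq0$, and put $\beta=\|N\|_{(r)}/\sqrt r$. Fix $v\in\Sigma_r$, and let $T$ index the $r$ largest entries of $Nv$. The positions are distinct, so those in $T$ contribute at most $r\beta$ to $\sum_{j\in J}|(Nv)_{t_j}|$.

The variables $X_j=\beta^{-1}|(Nv)_{t_j}|\mathbb 1(t_j\notin T)$ lie in $[0,1]$. Using $e^X\le1+2X$ and (6) successively,
$$\mathbb E\exp\sum_{j\in J}X_j\le\exp\frac{3s\|N\|_{(k)}}{\beta\sqrt k}.$$
Take a $\frac12$-net of the unit ball on each support of size $r$, for a total of at most $(25n)^r$ points. The supremum of a seminorm over $\Sigma_r$ is at most twice its maximum over these points. The exponential bound gives
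$$\mathbb E\sup_{v\in\Sigma_r}\sum_{j\in J}|(Nv)_{t_j}|\lesssim r\beta L+\frac{s\|N\|_{(k)}}{\sqrt k}.$$
Conclude by (4) and (5). ∎

For $\psi\in\mathbb C^m$ put $M_\psi=\Phi^\dagger\operatorname{diag}(\psi)\Phi$ and $\widetilde M_\psi=\Phi^\dagger\operatorname{diag}(\psi)\bar\Phi$. By (A2),
$$\|M_\psi\|_{(k)},\ \|\widetilde M_\psi\|_{(k)}\le2\|\psi\|_\infty,\qquad\|M_1-\mathrm{Id}\|_{(k)}\le\delta. \tag{7}$$
For $D,D'\subset[s]$ define
$$f_D=\sum_{j\in D}\xi_j\chi_j,\qquad\psi_1=f_D\bar f_{D'}-\|a_{D\cap D'}\|_2^2,\qquad\psi_2=f_Df_{D'}.$$
Both $\psi_1$ and $\psi_2$ have mean zero, and their maximum norms are $\preceq1$.

**Lemma 3** (Small submatrices). *For fixed $D,D'$, we have $\|M_{\psi_1}\|_{(r)}+\|\widetilde M_{\psi_2}\|_{(r)}\preceq\sqrt\rho$.*

*Proof.* Condition on the positions, and let $y,y'$ range over $\mathcal Y=\Phi\Sigma_r$. By polarization,
$$4\Re\langle y',f_D\bar f_{D'}y\rangle=\|f_Dy+f_{D'}y'\|^2-\|f_Dy-f_{D'}y'\|^2,$$
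$$4\Re\langle y',f_Df_{D'}\bar y\rangle=\|f_D\bar y+\bar f_{D'}y'\|^2-\|f_D\bar y-\bar f_{D'}y'\|^2 .$$
It suffices to bound the deviations of these four squared norms from their means.

Each vector inside a norm is a real-linear image of $\gamma$. The corresponding map has Frobenius norm $O(1)$ and operator norm at most $C\mu(\|y\|_\infty+\|y'\|_\infty)$. It depends real-linearly on $(y,y')$.

By (A1), $\mathcal Y$ has radius at most $\sqrt r$ in $\|\cdot\|_\infty$ and lies in $\sqrt{2r}\operatorname{conv}\{\pm\phi_t,\pm\mathrm i\phi_t\}$. Maurey's empirical method and the volume bound, used as in [14], [24], give for $u\le\sqrt r$
$$\log\mathcal N(\mathcal Y,\|\cdot\|_\infty,u)\lesssim\min\big\{rL^2u^{-2},\ r\log(3n\sqrt r/u)\big\}.$$
Use the first bound for $u\ge1$ and the second for $u<1$. This yields $\mathcal D\lesssim\mu\sqrt rL^2\lesssim\sqrt\rho L^2$, and (T3) applies. ∎

Finally we record a decoupling identity. Let $D,D'$ be independent uniformly random subsets of $[s]$, let $J=[s]\setminus(D\cup D')$, and put $f_{-j}=f-\xi_j\chi_j$. The event $\{j\in J,\ i\in D,\ i'\in D'\}$ has probability $1/16$ if $i,i'\ne j$, including when $i=i'$. Otherwise it is empty. Hence
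$$|f_{-j}|^2-(1-a_j^2)=16\,\mathbb E_{D,D'}[\mathbb 1(j\in J)\psi_1],\qquad f_{-j}^2=16\,\mathbb E_{D,D'}[\mathbb 1(j\in J)\psi_2]. \tag{8}$$

### C. The Parallel Part

Fix a nonempty initial segment $I$ of $[s]$, to be chosen later. Define
$$b=\|a_I\|_2,\qquad\nu_j=a_j/b,\qquad\nu=\max_{j\in I}\nu_j,\qquad g=f_I/b,\qquad F=f-bg.$$
In each row, $g$ is a standard complex Gaussian independent of $F$. Our test vector is
$$w=z\big(b+2\mathrm i\,\Im(\bar fg)\big)=|f|g-\frac{f^2}{|f|}\bar g+bz .$$
The first expression shows that it is controlled by the linearized measurements:
$$\Re\langle w,\Phi h\rangle=bP(h)+2\langle\Im(\bar fg),Q(h)\rangle. \tag{9}$$
The next lemma shows that no column of $\Phi$ distinguishes $w$ from $\kappa g$.

**Lemma 4.** $\ \mathbb E\|\Phi^\dagger(w-\kappa g)\|_\infty\le L^C\nu(\rho+\nu)^{1/4}$.

*Proof.* Write $w-\kappa g=\Psi(F,g)$, where $\Psi$ is a function on $\mathbb C^2$ and $f=F+bg$. Below, $\partial$ and $\bar\partial$ act on $g$. Direct differentiation gives
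$$|\Psi|\lesssim(1+|F|+|g|)^2,\qquad|\nabla\Psi|\lesssim1+|F|+|g|+b/|f|. \tag{10}$$

**(Step 1.) Cancellations.** Work in a single row. Gaussian integration by parts reads $\mathbb E_g[gH]=\mathbb E_g\bar\partial H$ and $\mathbb E_g[\bar gH]=\mathbb E_g\partial H$. Since $\bar\partial|f|=bz/2$ and $\partial(f^2/|f|)=3bz/2$,
$$\mathbb E_g\Psi(F,g)=\big(\tfrac12-\tfrac32+1\big)b\,\mathbb E_gz=0\quad\text{for every }F. \tag{11}$$
Next write $g=bf+\sqrt{1-b^2}\,g^\perp$, with $g^\perp$ standard and independent of $f$. Then
$$w=bz+\sqrt{1-b^2}\,|f|\big(g^\perp-z^2\overline{g^\perp}\big).$$
Thus $\mathbb E[w\bar g]=b^2\kappa+(1-b^2)\kappa=\kappa$, so $\mathbb E[\Psi\bar g]=0$. Multiplying $(F,g)$ by a unimodular scalar multiplies $\Psi$ by the same scalar. Hence $\Psi$ is odd and $\mathbb E[\Psi g]=0$.

For $0<\theta\le1$ define
$$\Psi^\theta(F,g)=\mathbb E_{g'}\Psi(F,g\cos\theta+g'\sin\theta),$$
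where $g'$ is standard complex Gaussian. This smooth function inherits (11), oddness, and orthogonality to $g$ and $\bar g$. Integration by parts for first derivatives, and oddness for second derivatives, give
$$\mathbb E\,\partial^\alpha\bar\partial^{\alpha'}\Psi^\theta(F,g)=0\qquad(1\le\alpha+\alpha'\le2). \tag{12}$$
Moreover, every derivative of $\Psi^\theta$ of total order at most three, and of order at most one in $F$, is bounded by
$$C\theta^{-3}(1+|F|+|g|)^2. \tag{13}$$
To see this, place the derivatives in $g$ on the Gaussian density, at a cost of $C/\theta$ each. For the derivative in $F$, use (10) and the bound
$$\mathbb E\frac{b(1+|g'|)^2}{|v+bg'\sin\theta|}\lesssim\frac1\theta\qquad(v\in\mathbb C).$$

**(Step 2.) The smoothing error.** Let $g'=\sum_{j\in I}\nu_j\gamma_j'\chi_j$, where $\gamma'$ is an independent copy of $\gamma$. Put $g_\vartheta=g\cos\vartheta+g'\sin\vartheta$. Almost surely no entry of $F+bg_\vartheta$ vanishes along this path.

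Given the positions and $F$, the pair $(g_\vartheta,dg_\vartheta/d\vartheta)$ has the law of $(g,g')$. Integrating over $\vartheta\in[0,\theta]$ gives
$$\mathbb E\|\Phi^\dagger(\Psi-\Psi^\theta)\|_\infty\le\theta\,\mathbb E\big\|\Phi^\dagger\big(g'\partial\Psi+\bar g'\bar\partial\Psi\big)\big\|_\infty ,$$
with all functions evaluated at $(F,g)$. Conditionally on everything except $\gamma'$, each coordinate on the right is Gaussian. By (A2), its standard deviation is at most $C\nu\|\nabla\Psi\|$.

The entries of $f$ are standard complex Gaussians. Splitting them at modulus $m^{-1/2}$,
$$\mathbb E\big\||f|^{-1}\big\|\le\big(\mathbb E[|\gamma|^{-2};|\gamma|>m^{-1/2}]\big)^{1/2}+\sqrt m\,\mathbb E[|\gamma|^{-1};|\gamma|\le m^{-1/2}]\lesssim\sqrt L .$$
With (10) and the bound for a maximum of $n$ Gaussians, we obtain
$$\mathbb E\|\Phi^\dagger(\Psi-\Psi^\theta)\|_\infty\lesssim\theta\nu L. \tag{14}$$

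**(Step 3.) A martingale for the smooth part.** Let $\mathscr F_0$ be generated by $(\gamma_i,t_i)_{i\notin I}$. For $j\in I$, let $\mathscr F_j$ also reveal $(\gamma_i,t_i)_{i\le j}$. Put
$$g_j=\sum_{i\le j}\nu_i\gamma_i\chi_i,\qquad\sigma_j^2=\sum_{i\in I,\ i>j}\nu_i^2,\qquad\Psi_j(F,u)=\mathbb E_{\gamma'}\Psi^\theta(F,u+\sigma_j\gamma'),$$
where $\gamma'$ is now a scalar standard complex Gaussian. Each $\Psi_j$ satisfies (13).

Fix $t\in[n]$. By (A1), the variables
$$d_j=\big\langle\phi_t,\Psi_j(F,g_j)-\Psi_{j-1}(F,g_{j-1})\big\rangle$$
are martingale differences. By (11), their sum is $\langle\phi_t,\Psi^\theta(F,g)\rangle$. For $1\le\alpha+\alpha'\le2$ define
$$Z_j^{\alpha\alpha'}(t')=\big\langle\phi_t,\ \phi_{t'}^{\alpha}\bar\phi_{t'}^{\alpha'}\,\partial^\alpha\bar\partial^{\alpha'}\Psi_j(F,g_{j-1})\big\rangle,$$
and let $\Lambda$ be the maximum of their moduli over $j,t',\alpha,\alpha'$.

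In each row, the mean of $\partial^\alpha\bar\partial^{\alpha'}\Psi_j(F,g_{j-1})$ equals that of $\partial^\alpha\bar\partial^{\alpha'}\Psi^\theta(F,g-\nu_j\gamma_j\chi_j)$. By (12) and (13), this mean is $O(\theta^{-3}\nu)$. Lemma 1 therefore gives
$$\Lambda\preceq\theta^{-3}(\mu+\nu).$$
Let $\Gamma=\theta^{-3}(1+\|F\|_\infty+\max_j\|g_j\|_\infty)^2$, so that $\Gamma\preceq\theta^{-3}$. Let $X_j=|Z_j^{10}(t_j)|^2+|Z_j^{01}(t_j)|^2$.

Expand $\Psi_j(F,g_{j-1}+\nu_j\gamma_j\chi_j)$ to second order around $g_{j-1}$. Its mean over $\gamma_j$ is $\Psi_{j-1}(F,g_{j-1})$, and subtracting this mean removes the term of order zero. Thus
$$|d_j|\lesssim(1+|\gamma_j|)^5\big(\nu_j\sqrt{X_j}+\nu_j^2\Lambda+\nu_j^3\Gamma\big).$$
Up to conjugation, $Z_j^{10}$ and $Z_j^{01}$ are images under $\Phi^\dagger$ of $\mathscr F_{j-1}$-measurable vectors of norm $O(\Gamma)$. By (6), $\mathbb E[X_j|\mathscr F_{j-1}]\lesssim\Gamma^2/k$. Also $X_j\le2\Lambda^2$. The second inequality in (T2) gives
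$$\sum_jX_j\preceq\theta^{-6}\big(s/k+(\mu+\nu)^2\big).$$
Since $\sum\nu_j^2=1$, the first inequality in (T2) now gives $\sum_jd_j\preceq\nu\theta^{-3}(\rho+\nu)$.

Take the maximum over $t$, add (14), and choose $\theta=\frac12(\rho+\nu)^{1/4}$. ∎

### D. The Orthogonal Part

For $h\in\mathbb C^n$ define
$$y=\Phi h,\qquad Y=|f|^2y-f^2\bar y=2\mathrm i\,z|f|^2Q(h),\qquad c=2\overline{\langle f,y\rangle}-\langle f,y\rangle. \tag{15}$$

**Lemma 5.** *There is a random variable $\varepsilon_1$ with $\mathbb E\varepsilon_1\le L^C\sqrt\rho$ such that, for all $h$,*
$$\sqrt r\|h\|_2\le\varepsilon_1\|h\|_*+\|h\|_1+2\sqrt r\|Y\|, \tag{16}$$
$$\sum_{j=1}^s\big|h_{t_j}-\langle\chi_j,y\rangle\big|+\sum_{j=1}^s\big|\langle\chi_j,y\rangle-\langle\chi_j,Y\rangle-c\,\xi_j\big|\le\varepsilon_1\|h\|_*. \tag{17}$$

*Proof.* **(Step 1.) Prove (16).** We have
$$h=\Phi^\dagger Y-(M_1-\mathrm{Id})h-M_{|f|^2-1}h+\widetilde M_{f^2}\bar h .$$
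Restrict this identity to the set $T$ of the $r$ largest entries of $h$. Apply (5), (7), and Lemma 3 with $D=D'=[s]$. Since $\|h_{T^c}\|_2\le\|h\|_1/\sqrt r$, (16) follows.

**(Step 2.) Prove (17).** For the first sum, apply Lemma 2 to $M_1-\mathrm{Id}$ with $J=[s]$. For the second, use
$$|f|^2=|f_{-j}|^2+\xi_j\chi_j\bar f+\bar\xi_j\bar\chi_jf-|\xi_j|^2,\qquad f^2=f_{-j}^2+2\xi_j\chi_jf-\xi_j^2\chi_j^2 .$$
These identities and (A1) give
$$\begin{aligned}\langle\chi_j,Y\rangle-\langle\chi_j,y\rangle+c\,\xi_j={}&\big\langle\chi_j,(|f_{-j}|^2-1+a_j^2)y\big\rangle-\big\langle\chi_j,f_{-j}^2\bar y\big\rangle\\&+\bar\xi_j\langle\chi_j^2,fy\rangle-(a_j^2+|\xi_j|^2)\langle\chi_j,y\rangle+\xi_j^2\overline{\langle\chi_j,y\rangle}.\end{aligned}$$
By (A3) and Cauchy–Schwarz, the moduli of the last three terms sum to at most
$$\big(L\|\xi\|_2\|f\|_\infty+1+2\|\xi\|_2^2\big)\|y\|.$$
The bracket is $\preceq1$, and $\|y\|\le\sqrt{2\rho}\,\|h\|_*$ by (4) and (5).

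By (8), the moduli of the first two terms sum to at most
$$16\,\mathbb E_{D,D'}\sum_{j\in J}\Big(|(M_{\psi_1}h)_{t_j}|+|(\widetilde M_{\psi_2}\bar h)_{t_j}|\Big).$$
Both matrices depend only on indices outside $J$. Lemma 2, followed by Lemma 3 and (7), completes the proof. ∎

The next lemma provides the absolute constant in front of $\|e\|_2$ in (3). This is needed to reach $O(s\log n)$ samples in Theorem 2.

**Lemma 6.** *There is a random variable $\varepsilon_2$ with $\mathbb E\varepsilon_2\le L^C\sqrt\rho$ such that every $e$ supported in $S$ satisfies*
$$\|f^2\Phi e\|\le C\|e\|_2+\varepsilon_2\sqrt s\,\|e\|_\infty .$$

*Proof.* Write $e_j$ for the entry at $t_j$, and assume $\|e\|_\infty\le1$. By (8),
$$f^2\Phi e=16\,\mathbb E_{D,D'}\Big[\psi_2\sum_{j\in J}e_j\chi_j\Big]+\sum_je_j\big(2\xi_j\chi_j^2f-\xi_j^2\chi_j^3\big).$$
By (A3), the last sum has norm at most $2L\|f\|_\infty\|\xi\|_2+\|\xi\|_2^2\preceq1\le\rho\sqrt s$.

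Now fix $D,D'$ and put $N=M_{|\psi_2|^2}$. Then
$$\Big\|\psi_2\sum_{j\in J}e_j\chi_j\Big\|^2=\|\psi_2\|^2\sum_{j\in J}|e_j|^2+\sum_{i,j\in J,\ i\ne j}\bar e_ie_jN_{t_it_j}.$$
We have $\mathbb E\|\psi_2\|^2\le2$, and Lemma 1 shows that the deviation from this mean is $\preceq\mu$.

Let $B$ be a uniformly random subset of $J$. The off-diagonal sum is at most $4\mathbb E_BW_B$, where
$$W_B=\sup_{\|e\|_\infty\le1}\sum_{i\in B}\Big|\sum_{j\in J\setminus B}N_{t_it_j}e_j\Big| .$$
Condition on everything except $(t_i)_{i\in B}$. By (T5), we may take these positions to be i.i.d. on the remaining set. By (6), each summand has mean at most $\sqrt{2s/k}\,\|N\|_{(k)}$. Apply symmetrization and contraction to the real and imaginary parts. With independent random signs $\epsilon_i$, and using (6) once more,
$$\mathbb EW_B\lesssim s\sqrt{s/k}\,\|N\|_{(k)}+\sum_{j\in J\setminus B}\mathbb E\Big|\sum_{i\in B}\epsilon_iN_{t_it_j}\Big|\lesssim s\rho\|N\|_{(k)} .$$
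By (7), $\|N\|_{(k)}\preceq1$. Take square roots and average over $D,D'$. ∎

### E. The Proof of Theorem 1

**(Step 1.) Choose $I$.** Let $b_j^2=\sum_{i\le j}a_i^2$. Call $j$ *good* if $a_j\|a\|_1\le L^6b_j^2$. Every other index satisfies
$$a_j\le L^{-6}\|a\|_1\,a_j^2/b_j^2.$$
The indices with $a_j<1/(sL^6)$ have total mass at most $L^{-6}\le L^{-6}\|a\|_1$. Over the remaining indices, comparison with $\int du/u$ gives $\sum a_j^2/b_j^2\le1+2\log(sL^6)\lesssim L$.

Thus the indices that are not good have total mass $O(L^{-5}\|a\|_1)$. In particular, a good index exists. Let $I$ end at the largest one. Then $\|a\|_1\le2\|a_I\|_1\le2b\sqrt s$. Using also $\|a\|_1\ge1/\mu$, we get
$$\frac\nu b\le\frac{L^6}{\|a\|_1},\qquad\nu\le L^3\mu,\qquad\|a_{I^c}\|_1\lesssim L^{-5}b\sqrt s. \tag{18}$$

**(Step 2.) The good event.** Put $\varepsilon=L^{-12}$. With probability at least $1-L^C\rho^{1/4}$, all of the following hold:

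1. $\varepsilon_1,\varepsilon_2\le\varepsilon$ and $\|\Phi^\dagger(w-\kappa g)\|_\infty\le\varepsilon\nu$, by Lemmas 4–6 and Markov's inequality.
2. $\max_j|\gamma_j|^2\le2L$ and $\|f\|_\infty^2\le2L$, by a union bound.
3. $b^2/2\le\|\xi_I\|_2^2\le2b^2$, because $\|\xi_I\|_2^2/b^2$ has mean one and variance at most $\nu^2$.
4. $\|f\|+\|fg\|+\|f^2g\|\le C$ and $\|f\|\le2P(x)$, by Lemma 1, since $\mathbb E\|f\|^2=1$ and $\mathbb EP(x)=\kappa$.

Fix $h$, and put $\Delta=\|A_zh\|$ and $\mathcal E=\|h\|_1+\sqrt s\Delta$. By (15), $\|Y\|\le4L\Delta$. Then (16) gives $\|h\|_*\lesssim L\mathcal E$.

**(Step 3.) Bound $c$.** Multiply the terms of the second sum in (17) by $\bar\xi_j$ and sum over $j\in I$. As $|\xi_j|\lesssim b\nu\sqrt L$ on $I$,
$$b\langle g,y\rangle=b\langle g,Y\rangle+c\|\xi_I\|_2^2+O\big(\varepsilon L^{3/2}b\nu\mathcal E\big).$$
By (9) and items 1 and 4, $|\Re\langle g,y\rangle|\lesssim\Delta+\varepsilon\nu\|h\|_1$. By (15) and item 4,
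$$|\langle g,Y\rangle|\lesssim\Delta,\qquad|\Im c|=3|\langle|f|,Q(h)\rangle|\lesssim\Delta.$$
Combining these bounds with (18) and item 3,
$$|c|\lesssim\frac\Delta b+\frac{\varepsilon L^{15/2}\mathcal E}{\|a\|_1}. \tag{19}$$

**(Step 4.) Conclude.** For $e$ supported in $S$, (17) gives
$$e^*h=\langle\Phi e,Y\rangle+c\,e^*x+O(\varepsilon L\|e\|_\infty\mathcal E).$$
By (15) and Lemma 6, the first term is $O\big((\|e\|_2+\varepsilon\sqrt s\|e\|_\infty)\Delta\big)$. Items 2 and 3 and (18) give the two bounds
$$|e^*x|\lesssim b\|e\|_2+L^{-9/2}b\sqrt s\|e\|_\infty,\qquad|e^*x|\lesssim\sqrt L\|a\|_1\|e\|_\infty .$$
Use them with the first and second terms of (19), respectively. We obtain
$$|e^*h|\lesssim\|e\|_2\Delta+L^{-4}\|e\|_\infty\mathcal E,$$
which proves (3) because $L$ is large.

Taking $e=\operatorname{sign}(h_S)$ in (3) gives
$$\|h_S\|_1\le\tfrac14\|h\|_1+C\sqrt s\,\|A_zh\|. \tag{20}$$
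If $\|x^\star+h\|_1\le\|x^\star\|_1$, then $\|h_{S^c}\|_1\le\|h_S\|_1$, and (20) implies
$$\|h\|_1\lesssim\sqrt s\,\|A_zh\|. \tag{21}$$
A solution $x^\star+h$ of (2) has $A_zh=0$, so $h=0$. ∎

## IV. PO-CS from Random Fourier Phases

Let $U\in\mathbb C^{n\times n}$ be the Fourier matrix of $\mathbb Z_n$ or of $\mathbb Z_{n_1}\times\mathbb Z_{n_2}$, with unimodular entries and $n\ge3$.

**Theorem 2** (Exact recovery from $O(s\log n)$ Fourier phases). *Let $x$ follow (1). With probability at least*
$$1-(\log n)^C\Big(\mu+\frac{\mu s}{\sqrt n}\Big)^{1/4},$$
*the signal has the following property. If $m\ge Cs\log n$ frequencies are drawn independently and uniformly, then with probability at least $1-1/n$ the program (2), formed from these $m$ rows and their phases, has a unique solution, and this solution is a positive multiple of $x$.*

**Remark 2** (Range of the theorem). For equal variances, the failure probability tends to zero whenever $\log^{C'}n\le s\le n/\log^{C'}n$. For $s\le\sqrt n$, the only requirement is $\mu\le\log^{-C'}n$. No lower bound on the coefficients is needed in any regime. The theorem also covers any fixed real or complex signal whose normalized magnitudes form such a profile, if it is randomly permuted and multiplied by a known complex Gaussian mask before the transform.

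The matrix $U$ satisfies (A1) and (A2) with $k=n$ and $\delta=0$. It satisfies (A3) because $t\mapsto2t$ is at most four-to-one. We apply Theorem 1 to $U$ and fix a signal satisfying (3).

In this section $z,P,Q$, the normalized norm, and $L=\log(8n^2)$ all refer to the full matrix $U$. As before, $s$ and $L$ may be assumed large. For $e$ supported in $S$, define
$$\|e\|_\diamond=\frac{\|e\|_2}{\sqrt s}+\frac{\|e\|_\infty}{L^2}\le2\|e\|_\infty .$$

**Lemma 7.** *Fix $e$ supported in $S$, and let $\Omega'$ consist of at least $CsL$ independent uniform frequencies. With probability at least $1-\exp(-3L)$, every $h$ such that $Q(h)$ vanishes on $\Omega'$ satisfies*
$$|\Re\,e^*h|\le\|e\|_\diamond\big(R(h)+\exp(-L)\|h_S\|_1\big),\qquad R(h):=C_0\sqrt s\,|P(h)|+\tfrac1{20}\|h_{S^c}\|_1,$$
*where $C_0$ is an absolute constant.*

*Proof.* **(Step 1.) A certificate using all frequencies.** Let $\|e\|_\diamond\le1$. Apply the Hahn–Banach theorem to (3) through the embedding $h\mapsto(P(h),Q(h),h)$. This gives $\lambda\in\mathbb R$, $q\in\mathbb R^n$ and $e'\in\mathbb C^n$ with
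$$\Re\,e^*h=\lambda P(h)+\langle q,Q(h)\rangle+\Re\,e'^*h,\qquad|\lambda|,\|q\|\le C_1\sqrt s,\qquad\|e'\|_\infty\le1/L .$$
Let $\tilde q$ be $q$ with all entries of modulus above $100C_1^2s$ set to zero. The average of $|q-\tilde q|$ is then at most $1/100$.

The vectors $\zeta_\ell=(\mathrm iz_\ell\bar U_{\ell t})_{t}$ have unimodular entries and satisfy $\Re\,\zeta_\ell^*h=Q(h)_\ell$.

**(Step 2.) One batch.** Let $1\le u\le L$, and draw a fresh batch $B$ of $\lceil C_2su\rceil$ frequencies. Put
$$e^+=e'+\frac1n\sum_\ell(q_\ell-\tilde q_\ell)\zeta_\ell+\Big[\frac1n\sum_\ell\tilde q_\ell\zeta_\ell-\frac1{|B|}\sum_{\ell\in B}\tilde q_\ell\zeta_\ell\Big].$$
Whenever $Q(h)$ vanishes on $B$,
$$\Re\,e^*h=\lambda P(h)+\Re\,(e^+)^*h. \tag{22}$$
Apply (T4) to each coordinate of the bracket with parameter $4L$, and to its restriction to $S$ with parameter $4u$. If $C_2$ is large, then with probability at least $1-\exp(-2u)$ the bracket has maximum norm at most $L/(100u)$ and Euclidean norm on $S$ at most $\sqrt s/100$. In that case we call the batch *successful*, and
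$$\|e^+\|_\infty\le\frac L{30u},\qquad\|e^+_S\|_\diamond\le\frac1{16}.$$

**(Step 3.) Iterate.** For $0\le i<\lceil L\rceil$, put $u_i=\max\{1,2^{-i}L\}$. At stage $i$, apply Steps 1 and 2 to the current residual on $S$, after rescaling. Draw fresh batches with parameter $u_i$ until one succeeds, and take $e_S^+$ as the next residual.

Sum the identities (22). The coefficients of $P(h)$ total at most $2C_1\sqrt s$. The terms outside $S$ have total maximum norm at most $\sum_i16^{-i}2^i/30\le1/20$. The final residual has maximum norm at most $L^216^{-L}\le\exp(-L)$. This proves the inequality with $C_0=2C_1$.

It remains to count the samples. Let $n_i$ be the number of failed batches at stage $i$. Conditionally on the past,
$$\mathbb E\exp(u_in_i)\le\sum_{j\ge0}\exp(-u_ij)\le2 .$$
By Markov's inequality, $\sum u_in_i\le4L$ with probability at least $1-\exp(-3L)$. Also $\sum u_i\le4L$. Hence $O(sL)$ frequencies are used. ∎

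*Proof of Theorem 2.* Split the sample $\Omega$ into halves $\Omega_1,\Omega_2$, whose sizes differ by at most one. Define $d_1,d_2\in\mathbb C^n$ by
$$(d_i)_t=\frac1{|\Omega_i|}\sum_{\ell\in\Omega_i}z_\ell\bar U_{\ell t}-\frac1n\sum_\ell z_\ell\bar U_{\ell t}.$$
By Hoeffding's inequality, both satisfy $\|d_i\|_\infty\le\beta:=C\sqrt{L/m}$, except with probability $\exp(-3L)$.

Apply Lemma 7 on $\Omega$ to $\operatorname{sign}(x)$ and to the $2s$ vectors $\mathbf 1_t,\mathrm i\mathbf 1_t$ with $t\in S$. Using the independence of the halves, apply it also to $(d_1)_S$ on $\Omega_2$ and to $(d_2)_S$ on $\Omega_1$. The total failure probability is at most $(2s+4)\exp(-3L)\le1/n$.

Let $x^\star$ be the positive multiple of $x$ that is feasible for the sampled program, and let $x^\star+h$ be feasible too. Then $Q(h)$ vanishes on $\Omega$. Summing the inequalities for the $2s$ basis vectors gives
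$$\|h_S\|_1\le4sR(h).$$
Since $4s\exp(-L)\le1$, each vector $e$ to which we applied the lemma satisfies
$$|\Re\,e^*h|\le4\|e\|_\infty R(h). \tag{23}$$
The sampled normalization says that a weighted average of the two numbers $P(h)+\Re\,d_i^*h$ is zero. Therefore
$$|P(h)|\le\max_i|\Re\,d_i^*h|\le\beta\big(\|h_{S^c}\|_1+4R(h)\big)\le24\beta R(h).$$
For $m\ge CsL$ with $C$ large, $24C_0\sqrt s\beta\le\frac12$. It follows that $R(h)\le\|h_{S^c}\|_1/10$. Now (23) with $e=\operatorname{sign}(x)$ gives
$$\|x^\star+h\|_1\ge\|x^\star\|_1+\Re\operatorname{sign}(x)^*h+\|h_{S^c}\|_1\ge\|x^\star\|_1+\tfrac35\|h_{S^c}\|_1 .$$
A minimizer must have $h_{S^c}=0$. Then $R(h)=0$, and so $h_S=0$. ∎

## V. Stability

We return to the setting of Section III, with the bounded noise model of [6], [7]. Suppose that we observe $\breve z$ with $\|\breve z-z\|_\infty\le\tau$. Form $A_{\breve z}$ by substituting $\breve z$ for $z$.

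**Theorem 3** (Stable recovery). *Under the assumptions of Theorem 1, and with the same probability, the following holds for every $\tau\ge0$ and every such $\breve z$. Any solution $\hat x$ of*
$$\min\|u\|_1\quad\text{subject to}\quad\|A_{\breve z}u-(1,0)\|\le4\tau,\quad\|\Phi u\|\le2$$
*satisfies $\|\hat x-x^\star\|_1\le C\sqrt s\,\tau$.*

*Proof.* If $\|\Phi u\|\le2$, then $\|A_{\breve z}u-A_zu\|\le2\tau\|\Phi u\|\le4\tau$. Item 4 of the good event gives $\|\Phi x^\star\|\le2$, so $x^\star$ is feasible. Hence $\|\hat x\|_1\le\|x^\star\|_1$ and $\|A_z(\hat x-x^\star)\|\le8\tau$. Apply (21). ∎

## VI. Discussions

### A. Why the Signal Must Be Restricted

Let $\Phi$ consist of any rows of the Fourier matrix of $\mathbb Z_n$, possibly all of them. Let $T_t$ denote translation by $t$. For $\beta\in\mathbb C$, put
$$h_{\beta,t}=\beta T_tx+\bar\beta T_{-t}x,\qquad\text{so that}\qquad\Phi h_{\beta,t}=2\Re(\beta\phi_t)\,\Phi x .$$
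This is the symmetric-factor ambiguity of [1].

**Proposition 1.** *Let $x\ne0$ be $s$-sparse with $s<n/2$. Then $A_z$ annihilates a nonzero $2s$-sparse vector. Moreover, some $3s$-sparse signal that is not a positive multiple of $x$ has the same phase as $x$ at every frequency.*

*Proof.* If $h_{\beta,1}=0$ for some $\beta\ne0$, the support of $x$ is invariant under translation by $2$. This contradicts $s<n/2$. So the vectors $h_{\beta,1}$ form a real plane of $2s$-sparse vectors.

The map $Q$ vanishes on this plane, and the real functional $P$ vanishes on a line in it. For the second claim, take $x+h_{\beta,1}$ with $|\beta|<\frac12$ and $h_{\beta,1}\notin\mathbb Rx$. ∎

Thus neither the RIP of the linearized matrix nor the uniform guarantee of [7] extends to Fourier phases. Two further examples explain the signal model.

*Random coefficients alone are not enough.* If $S$ is a nontrivial subgroup and $0\ne t\in S$, then $x+h_{\beta,t}$ is again supported in $S$. Almost no signal on this support is identifiable, even when $S$ is known.

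*Stability requires a bound on $\mu$.* Suppose that one coefficient dominates. Write $\Phi x=\xi_s\chi_s(1+v)$, where $v$ is small. The signal with transform $\xi_s\chi_s(1-\bar v)$ has its support reflected about $t_s$, and it has the same distribution (1) as $x$. Since $(1+v)\overline{(1-\bar v)}=1-v^2$, the two signals differ to first order in $v$, while their phases differ only to second order. No decoder can then satisfy the bound of Theorem 3 with high probability, uniformly over such profiles.

### B. Limitations

The exponents of the logarithms in the signal conditions are not optimized, and the results say nothing for $s$ below a power of $\log n$. The failure probability is only polynomial in $\rho$. We do not know whether the term $\mu s/\sqrt k$ can be replaced by $\sqrt{s/k}$.

Lemma 4 uses complex Gaussian coefficients in an essential way. Real signals and prescribed magnitudes are covered only through the mask of Remark 2. Finally, Theorem 2 is noiseless. Stability for random Fourier rows comes from Theorem 3 and costs additional logarithmic factors in the case of equal variances.

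## VII. Conclusion and Future Direction

For generic sparse signals, Fourier phases permit exact recovery from the same order of samples as in the theorem of Candès, Romberg and Tao. More generally, for unimodular matrices satisfying (A3), the RIP of the original matrix is enough for PO-CS, even when the linearized matrix has sparse null vectors.

Three questions remain. The first is to prove Theorem 2 for real or deterministic coefficients on a random support. The second is to reach sparsity proportional to $n$ and locate the Fourier phase transition, as was done for Gaussian matrices in [9]. The third is to describe, through their additive structure, the deterministic supports on which basis pursuit succeeds.
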